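\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ff}{{\mathbb F}}

\title{Unique extension of cliques in Desarguesian nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a Desarguesian net of degree $m$ every clique with at
least $m$ points lies in exactly one maximal clique. The number $m$ is
best possible. Brouwer, Goryainov, Shalaginov and Yip had proved this for
cliques consisting of $m-1$ collinear points and one further point.
We also characterize the maximal cliques that they found: a maximal clique
with $m-1-\kappa$ points on a line of the net and more than $8\kappa^2$
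points off that line is one of theirs, for some subnet. For nets of prime
order $8\kappa^2$ can be replaced by $3\kappa+3$. Both bounds have the
right order of magnitude.
\end{abstract}

\section{Introduction}
In what follows, $r$ is a power of the prime $p$, and $K$ is an algebraic
closure of the finite field $\Ff_r$.

Choose $m$ parallel classes of $AG(2,r)$, and join two points when the
line through them belongs to a chosen class. We ask which cliques of the
resulting graph extend to a maximal clique in only one way, and what the
extension looks like.

\medskip
The rest of this section recalls the earlier work. In Section~\ref{unique}
we show that all cliques with at least $m$ points extend uniquely
(Theorem~\ref{main}). In Section~\ref{rich} we find the structure of large
maximal cliques with many points on a line (Theorem~\ref{structure}).
The examples of Section~\ref{examples} show to what extent the two theorems
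are sharp.

\subsection{Nets}
The chosen lines form a {\it Desarguesian net} of order $r$ and degree $m$.
Omitting some of the classes gives a {\it subnet}. By a {\it clique} of the
net we mean a clique of the above graph. The Paley graphs $P(r^2)$, and the
Peisert graphs $P^*(r^2)$ with $r \equiv 3$ (mod 4), arise from nets with
$m=(r+1)/2$. We write $v^\perp$ for the set consisting of the point $v$ and
its neighbors.

Two nonadjacent points have $m(m-1)$ common neighbors. Counting alone
therefore gives unique extension for cliques with more than $m(m-1)$ points.

\subsection{The cliques $C_{v,L}$}
A point $v$ off a net line $L$ has $m-1$ neighbors on $L$, so that
$\{v\}\cup(v^\perp\cap L)$ is a clique of size $m$. The main theorem of
Brouwer, Goryainov, Shalaginov \& Yip \cite[Theorem~2.1]{BGSY} says that
this particular clique lies in only one maximal clique $C_{v,L}$, and that
two lines cover $C_{v,L}$ when $p \nmid (m-1)$. They show that
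$C_{v,L}\setminus L$ is an orbit of a subgroup of ${\rm AGL}(1,r)$, and list
the sizes that occur. Their proof works with the translations and
homotheties that preserve $v^\perp \cap L$, and so depends on the shape of
the clique.

\subsection{Directions}
The cliques of a net are the point sets that determine only directions of
the net. Sz\H{o}nyi \cite[Theorem~5.2]{Szonyi99} proved that a noncollinear
set of $n \le p$ points of $AG(2,p)$ determines at least $(n+3)/2$
directions. The case of equality is the subject of Sziklai \cite{Sziklai26}.
Fancsali, Sziklai \& Tak\'ats \cite{FST} developed the underlying method,
which goes back to R\'edei, for all finite fields. We shall use their
division of $X^r-X$ by the R\'edei polynomial.

For $m \le r$, a clique of the maximum size $r$ is the graph of a
polynomial, and bounds on its degree show that it is determined by $m$ of
its points (if $m \ge 2$). See Csajb\'ok \cite[Lemma~2.2]{Csajbok26}, who
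deduces this from G\'acs, Lov\'asz \& Sz\H{o}nyi \cite{GLS}.
Theorem~\ref{main} extends this to maximal cliques of any size.

\section{Cliques with at least $m$ points}\label{unique}
Fix a line $L$ of the net, and take coordinates in which $L$ is the line
$y=0$. We write the point $(x,y)$ as the polynomial $v=x+yY$, with
derivative $v'=y$. The points of $L$ are now the constants. The lines not
parallel to $L$ are the sets $\{v \mid v(\alpha)=\beta\}$, where $\alpha$
specifies the parallel class. Let $A \subseteq \Ff_r$ consist of the $m-1$
values of $\alpha$ that belong to the net, and put
$$F(Y)=\prod_{\alpha\in A}(Y-\alpha).$$
Distinct points $v_1,v_2$ are adjacent if and only if
$v_1(\alpha)\ne v_2(\alpha)$ for all $\alpha\in\Ff_r\setminus A$.
The degree of a polynomial in two variables is its total degree.

\subsubsection*{Cliques are solution sets of differential equations}
For $G\in\Ff_r[X,Y]$, let $C(G)$ be the set of points $v$ satisfying the
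polynomial identity
$$F(Y)\,v'=G(v,Y).$$

\begin{Proposition}\label{ode}
(i) Every set $C(G)$ is a clique.\\
(ii) Every clique is contained in a set $C(G)$ with $\deg G\le m-1$.
\end{Proposition}
\Proof
(i) Let $v_1,v_2\in C(G)$ be distinct, with $v_1(\alpha)=v_2(\alpha)$. Then
$v_1'\ne v_2'$ and $F(\alpha)v_1'=F(\alpha)v_2'$. Hence $\alpha\in A$.

(ii) Given a clique $C$, put $R=\prod_{v\in C}(X-v)$, and let $W(X,Y)$ be
the remainder of $X^r-X$ on division by $R$ in $\Ff_r[Y][X]$. Since
$\deg R=\deg_X R$, no step of the division raises the total degree, and
$\deg W\le r$. For $\alpha\in\Ff_r\setminus A$ the polynomial $R(X,\alpha)$
has distinct roots in $\Ff_r$, so that $W(X,\alpha)=0$. Therefore
$W=G\cdot(Y^r-Y)/F$ for a polynomial $G$ of degree at most $m-1$.
Substituting $X=v$ for $v\in C$ gives $W(v,Y)=v^r-v=v'(Y^r-Y)$, that is,
$G(v,Y)=Fv'$. \qed

{\footnotesize
The construction in (ii) is that of \cite[\S\S3--4]{FST}. For prime $r$ the
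factorization of $W$ appears in this form in \cite{Sziklai26}.
\par}

\subsubsection*{Any $m$ points of a maximal clique determine it}

\begin{Theorem}\label{main}
Let $B$ be a clique with at least $m$ points in a Desarguesian net of degree
$m\ge2$. Then $B$ lies in exactly one maximal clique. This maximal clique is
$C(G)$, where $G$ is the unique polynomial of degree at most $m-1$ with
$B\subseteq C(G)$, and it determines the same directions as $B$.
\end{Theorem}
\Proof
A polynomial $G$ as stated exists by Proposition~\ref{ode}(ii). Viewed as a
polynomial in $X$ over $\Ff_r(Y)$, it has degree less than $m$ and takes
prescribed values at $|B|\ge m$ distinct arguments. So it is unique.

Now let $C$ be any clique containing $B$. The polynomial that
Proposition~\ref{ode}(ii) provides for $C$ also serves for $B$, hence equals
$G$, and $C\subseteq C(G)$. Since $C(G)$ is itself a clique, it is the only
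maximal clique containing $B$.

For the last claim, take $L$ in a direction determined by $B$. Let $F_0$ and
$G_0$ be the polynomials for $B$ in the subnet formed by the directions that
$B$ determines. By uniqueness $G=G_0F/F_0$. So $C(G)$ is the solution set of
$F_0v'=G_0(v,Y)$, which is a clique of that subnet. \qed

\begin{Corollary}
Let $C$ be a maximal clique in a Desarguesian net of degree $m\ge2$.\\
(i) A point outside $C$ has at most $m-1$ neighbors in $C$. In particular,
any other maximal clique meets $C$ in at most $m-1$ points.\\
(ii) The clique $C$ stays maximal when parallel classes are added to the
net, as long as the degree does not exceed $|C|$. \qed
\end{Corollary}

For example, in $P(r^2)$, and in $P^*(r^2)$ with $r\equiv3$ (mod 4), every
clique of size $(r+1)/2$ extends uniquely.

\medskip
{\footnotesize
The uniqueness can also be derived from a theorem of Abe
\cite[Theorem~1.1]{Abe14}: in a projective line arrangement with
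characteristic polynomial $(t-1)(t-a)(t-b)$, where $a\le b$, each line
carries at most $a+1$ or at least $b+1$ intersection points. Suppose that an
$m$-clique has two nonadjacent common neighbors. These $m+2$ points, the $m$
net directions and the one new direction are dual to a supersolvable
arrangement with $(a,b)=(m,m+2)$, in which the line dual to the new
direction carries $m+2$ points.
\par}

\section{Maximal cliques with many points on a line}\label{rich}
In this section $L$ is a line of the net and $C\ne L$ is a maximal clique.
Put
$$B=C\cap L,\qquad S=C\setminus L,\qquad k=|B|,\qquad \kappa=m-1-k.$$
Then $S\ne\emptyset$, and hence $\kappa\ge0$. Call $C$ {\it standard} (with
respect to $L$) if it is a clique $C_{v,L}$ of some subnet containing $L$.
That subnet has degree $k+1$, and the results of \cite{BGSY} on groups and
sizes apply to $C$ with $k+1$ in place of $m$. The situation studied in
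\cite{BGSY} is $\kappa=0$.

\begin{Theorem}\label{structure}
(a) If $|C\setminus L|>8\kappa^2$, then $C$ is standard.\\
(b) Suppose that $r$ is prime, or that $p$ divides no integer in the
interval $[k-\kappa-1,\,k+2\kappa+1]$. If $|C\setminus L|>3\kappa+3$, then
$C$ is standard.
\end{Theorem}

The proof takes up this section. By Proposition~\ref{ode} we have $C=C(G)$
for some $G$ of degree at most $m-1$, which we fix. Since $G(b,Y)=0$ for
$b\in B$,
$$G=P(X)\,E(X,Y),\qquad\mbox{where } P=\prod_{b\in B}(X-b)
\mbox{ and } \deg E\le\kappa.$$
Say that $E$ {\it splits} if $E=E_1(X)E_2(Y)$ for polynomials $E_1,E_2$.
This is automatic when $\kappa=0$.

\subsubsection*{The split case}

\begin{Proposition}\label{split}
If $E$ splits, then $C$ is standard, and $S$ is an orbit of the group
$\{g\in{\rm AGL}(1,r)\mid P(g(X))=g'P(X)\}$, acting by $v\mapsto g(v)$.
\end{Proposition}
\Proof
Take $s\in S$. Since $P(s)E_1(s)E_2(Y)=s'F(Y)$, the polynomial $PE_1$ has
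distinct roots, all in $\Ff_r$. But a root of $E_1$ would lie in
$C(G)\cap L=B$. So we may take $E_1=1$. Then $F=\lambda F_0E_2$, where
$\lambda$ is a nonzero constant and $F_0$ is monic of degree $k$, and $C$ is
the solution set of $\lambda F_0v'=P(v)$. By Proposition~\ref{ode}(i), $C$
is a clique, necessarily maximal, of the subnet of degree $k+1$ given by
$F_0$. It contains $s$ and all $k$ neighbors that $s$ has on $L$ in that
subnet, so it is standard. Finally, each point off $L$ is $g(s)$ for a
unique $g\in{\rm AGL}(1,r)$, and lies in $C$ if and only if
$P(g(s))=g'P(s)$. \qed

Kneser's theorem \cite{Kneser53} states that $|UV|\ge|UH|+|VH|-|H|$ for
finite nonempty subsets $U,V$ of an abelian group, where $H$ is the
stabilizer of $UV$. Its use for point sets on two lines is classical
(cf.~\cite{Szonyi91}). By Theorem~\ref{main} it controls the rest of the
clique as well.

\begin{Proposition}\label{line}
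If some line $M$ contains more than $2\kappa$ points of $S$, then $E$ splits.
\end{Proposition}
\Proof
We may assume $\kappa\ge1$, so that $M$ is a net line. Let $\mathcal T$ be
the group of homotheties with center $L\cap M$, or the group of translations
along $L$ if $M$ is parallel to $L$. It is abelian, and regular on
$L\setminus M$ and on $M\setminus L$. Write $S\cap M=Us$ with
$1\in U\subseteq\mathcal T$, and put $B^*=B\setminus M$. The set $U^{-1}B^*$
is contained in $s^\perp\cap(L\setminus M)$, which has at most
$|B^*|+\kappa$ points.

Let $H$ be the stabilizer of $U^{-1}B^*$ in $\mathcal T$. If
$B^*\ne\emptyset$, Kneser's theorem gives $|UH|-|H|\le\kappa<\frac12|UH|$,
and hence $U\subseteq H$. For $B^*=\emptyset$ this inclusion is trivial.

Put $B_1=U^{-1}B^*\cup(L\cap M)$. This is an $H$-invariant subset of
$s^\perp\cap L$ containing $B$. So $B_1\cup Us$ is a clique of the subnet in
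which $B_1$ is the set of neighbors of $s$ on $L$. Let $F_1,G_1$ be the
polynomials of Proposition~\ref{ode}(ii) for this clique and this subnet.
Then $G_1$ has degree at most $|B_1|$ and is divisible by $X-b$ for each
$b\in B_1$, so it does not involve $Y$. Both $C(G)$ and $C(G_1F/F_1)$
contain $B\cup Us$, a clique with at least $k+2\kappa+1\ge m$ points. By
Theorem~\ref{main} we have $G=G_1F/F_1$, and $E$ splits. \qed

\subsubsection*{Equations of low degree}
From here on assume that $E$ does not split, so that $\kappa\ge1$. We have
to bound $|S|$. Expanding at infinity will give equations for $S$ of degrees
independent of $k$. Substitute $X=z/t$ and $Y=1/t$ in $G/F$, and write
$$\Psi(z,t)=
\frac{t^\kappa E(z/t,1/t)\prod_{b\in B}(z-bt)}{\prod_{\alpha\in A}(1-\alpha t)}
=\sum_{l\ge0}\psi_l(z)\,t^l .$$
The monomials $z^it^l$ of $\Psi$ satisfy $i+l\ge k$ and $0\le i\le k+\kappa$.
For $(x,y)\in S$ we have $y\ne0$ and
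\begin{equation}\label{level}
\Psi(y+xt,t)=y .
\end{equation}
In particular $\psi_0\ne0$. Let $T_j(x,y)$ be $y^{j-k}$ times the
coefficient of $t^j$ in $\Psi(y+xt,t)$. A monomial $z^it^l$ with $l \le j$
contributes a multiple of $x^{j-l}y^{i+l-k}$. So $T_j$ is a polynomial with
\begin{equation}\label{degrees}
\deg T_j\le\kappa+j,\qquad \deg_x T_j\le j,
\end{equation}
and it vanishes on $S$ when $j\ge1$. We write $f^{[e]}$ for the $e$-th Hasse
derivative of $f$.

\begin{Proposition}\label{first}
There is a least $e\ge1$ with $T_e\ne0$, and $e\le\kappa$. Moreover
$\psi_0^{[l]}=0$ for $0<l<e$, and
$T_e=y^{e-k}\big(\psi_0^{[e]}(y)\,x^e+\psi_e(y)\big)$.
\end{Proposition}
\Proof
Suppose $T_1=\dots=T_n=0$. Putting $x=0$ shows that $\psi_1=\dots=\psi_n=0$,
and then also $\psi_0^{[1]}=\dots=\psi_0^{[n]}=0$. So we only have to exclude
$n=\kappa$. In that case all exponents in $\psi_0$ are multiples of a power
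of $p$ larger than $\kappa$. They lie in $[k,k+\kappa]$, so
$\psi_0=\lambda z^i$ is a single term. Expanding $1/P$ in powers of $1/X$,
we find that $E=\Psi F/P$ equals
$$\lambda X^iP(X)^{-1}\cdot Y^{-i}F(Y)$$
up to terms of negative total degree. Hence $E$ is the product of the
polynomial parts of these two factors, and splits, contrary to
assumption. \qed

\subsubsection*{Behavior at a pole}
Call $\phi\in K(y)$ {\it $j$-flat} if
$\Psi(y+t\phi(y),t)\equiv\psi_0(y)$ (mod $t^j$), that is, if
$T_1,\dots,T_{j-1}$ vanish on the curve $x=\phi(y)$. For $c\in K$ let
$a_c\ge0$ be the pole order of $\phi$ at $c$, and let $a_\infty\ge0$ be the
pole order of $\phi/y$ at $\infty$. The curve is a line precisely when all
$a_c$ are zero.

We {\it move $c$ to $0$} by replacing $\Psi$ and $\phi$ as in the following
table.
$$\begin{array}{c|ccc}
c & \mbox{new }\Psi & \mbox{new }\phi & k_c\\ \hline
0 & \Psi(z,t) & \phi(y) & k\\
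c\in K^* & \Psi(z+c,t)-\psi_0(c) & \phi(y+c) & 1\\
\infty & \Psi(1/z,t/z) & -y\,\phi(1/y) & -k-\kappa
\end{array}$$
(The last row interchanges $X$ and $Y$.) This preserves $j$-flatness, and
the new $\phi$ has pole order $a_c$ at $0$. The new $\psi_l$ are Laurent
polynomials, and the monomials $z^it^l$ of the new $\Psi$ satisfy
$i+l\ge k_c$. For $c\in K^*$ they also satisfy $i\ge0$. For
$c\in\{0,\infty\}$ the exponents in the new $\psi_0$ are at most $k_c+\kappa$.

\begin{Proposition}\label{pole}
Let $\phi$ be $j$-flat, with $a=a_c\ge1$, and move $c$ to $0$. Suppose that
some exponent $w$ in $\psi_0$ satisfies $(1+u)^w\not\equiv1$ {\rm (mod
$u^j$)}, and take the least such $w$. Give $z^it^l$ the weight $i+(a+1)l$.
Then all monomials of $\Psi$ with $0<l<j$ have weight at least $w$.

Let $q_l$ be the coefficient of $z^{w-(a+1)l}t^l$ in $\Psi$, write
$y/\phi=\lambda y^{a+1}+\cdots$, and put
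$Q(Z)=\sum_{l<j}q_l\lambda^lZ^l$ and $\omega=u/(1+u)^{a+1}$. Then
\begin{equation}\label{edge}
(1+u)^w\,Q(\omega)\equiv q_0 \pmod{u^j}.
\end{equation}
Here $q_0\ne0$, and $q_l=0$ whenever $al>w-k_c$.
\end{Proposition}
\Proof
Write $\Psi=\sum\psi_{il}z^it^l$. Substituting $t=uy/\phi$ in the definition
of flatness gives
$$\sum_i\psi_{i0}\,y^i\big((1+u)^i-1\big)
+\sum_{0<l<j}\sum_i\psi_{il}\,y^i(y/\phi)^l\,u^l(1+u)^i\equiv0\pmod{u^j}.$$
The order in $y$ of a term is its weight, and the terms with $i<w$ in the
first sum vanish. If the second sum had terms of weight less than $w$, those
of least weight would give a linear relation modulo $u^j$ among series
$u^l(1+u)^i$ with distinct $l<j$, which is impossible. Now (\ref{edge}) is
the coefficient of $y^w$. The last assertion follows from $i+l\ge k_c$. \qed

\subsubsection*{The quadratic bound}
\noindent{\bf Proof of Theorem~\ref{structure}(a).}\quad
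The set $S$ lies on the curve $T_e=0$, of degree at most $2\kappa$. It
suffices to show that each irreducible component $\gamma$ of this curve over
$K$ contains at most $4\kappa\deg\gamma$ points of $S$. For lines this
follows from Proposition~\ref{line}. It follows from (\ref{degrees}) and
B\'ezout's theorem if one of $T_1,\dots,T_{3\kappa}$ does not vanish on
$\gamma$. So suppose that all of these vanish on $\gamma$, and that $\gamma$
is not a line. We put $j=3\kappa+1$ and derive a contradiction.

Since $\gamma$ is not a line, $\psi_0^{[e]}\ne0$. By Proposition~\ref{first},
$e$ is a power of $p$ (possibly $1$), and $\psi_0(z)=\chi(z^e)$ for a
polynomial $\chi$ with $\chi'\ne0$. On $\gamma$ we have $x^e\in K(y)$. Let
$\sigma$ be the least power of $p$ with $x^\sigma\in K(y)$, so that $\gamma$
has an equation $x^\sigma=\phi(y)$.

\smallskip
{\bf Case 1: $\sigma>1$.}
Then $\phi'\ne0$. Take a point $(x_0,y_0)$ of $\gamma$ with $y_0\ne0$ and
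$\chi'(y_0^e)\ne0$, such that $\phi$ is regular at $y_0$ and
$\phi'(y_0)\ne0$. There $\gamma$ has a parametrization
$(x_0+\delta,\,y_0+\eta)$, where $\eta\in K[[\delta]]$ has order $\sigma$.
For $t=-\eta/\delta$, which has order $\sigma-1$, we have
$$(y_0+\eta)+(x_0+\delta)t=y_0+x_0t.$$
Evaluate $\Psi(z,t)$ at this value of $z$ in both ways. Since
$T_1,\dots,T_{j-1}$ vanish on $\gamma$, we get
$\psi_0(y_0+\eta)\equiv\psi_0(y_0)$ (mod $\delta^{j(\sigma-1)}$). But the
difference has order exactly $\sigma e$. So $j\le2e\le2\kappa$, a
contradiction.

\smallskip
{\bf Case 2: $\sigma=1$.}
Now $\phi$ is $j$-flat, and $a=a_c\ge1$ for some $c$. We check that
Proposition~\ref{pole} applies, and that $d=\deg Q$ satisfies
\begin{equation}\label{dbound}
(a+2)d\le3\kappa .
\end{equation}
Note that $(1+u)^{en}\not\equiv1$ (mod $u^j$) when $p\nmid n$. If
$c\in\{0,\infty\}$, then $\psi_0$ has such an exponent $en$, so $w$ exists.
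Since $w\le k_c+\kappa$, we get $ad\le\kappa$, and (\ref{dbound}) follows.
If $c\in K^*$, let $\nu$ be the order of $\chi'$ at $c^e$. The exponents in
$\chi'$ lie in an interval of length $\kappa/e$, so $\nu\le\kappa/e$. The
new $\psi_0$ has the exponent $e(\nu+1)$, and $p\nmid(\nu+1)$. Hence $w$
exists, $(a+1)d\le w\le\kappa+e\le2\kappa$, and again (\ref{dbound}) follows.

By (\ref{edge}) and the choice of $w$ we have $d\ge1$. The left hand side of
(\ref{edge}) is
$$h(u)=(1+u)^{w-(a+1)d}\,\tilde Q(u),$$
where $\tilde Q$ is a polynomial of degree exactly $(a+1)d$ with
$\tilde Q(-1)\ne0$. Write $h=h_1^\pi$, with $\pi$ a power of $p$ and
$h_1'\ne0$. Since $\omega'=(1-au)/(1+u)^{a+2}$, the ramification index of
$\omega$ at a root of $\tilde Q$ is $1$ or $2$, and is $1$ when $p=2$. So
$\pi$ divides the multiplicity of a root of $Q$, and $\pi\le d$. Next,
$h_1'$ is a power of $1+u$ times a nonzero polynomial of degree at most
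$(a+1)d/\pi$. Therefore $h-h(0)$ vanishes at $0$ to order at most
$(a+1)d+\pi\le(a+2)d$. By (\ref{dbound}) this is less than $j$,
contradicting (\ref{edge}). \qed

\subsubsection*{The linear bound}
\noindent{\bf Proof of Theorem~\ref{structure}(b).}\quad
Suppose that $|S|>3\kappa+3$, while $E$ does not split.

First let $r=p$. Then $m\le p$, since otherwise $C$ is the whole plane and
$\kappa=0$. So $k+3\kappa+3<|C|\le p$. By Proposition~\ref{line} the set $C$
is not collinear, and Sz\H{o}nyi's bound $|C|\le2m-3$ gives $k>\kappa+4$.
Thus in both cases of (b) no integer in $[k-\kappa-1,\,k+2\kappa+1]$ is
divisible by $p$. In particular $p>\kappa+1$, and all exponents in $\psi_0$
are prime to $p$.

Put $N(y)=y^{1-k}\psi_0'(y)$, a nonzero polynomial of degree at most
$\kappa$. Then $T_1=N(y)(x-\phi(y))$, where $\phi=-\psi_1/\psi_0'$. Let
$\nu_c$ be the order of $N$ at $c\in K$, and put $\nu_\infty=\kappa-\deg N$.
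We have $\sum\nu_c=\kappa$, and $a_c\le\nu_c$ by (\ref{degrees}). Let
$\Omega=\{c\mid\nu_c>0\}$, and for $c\in\Omega$ let $\mu_c$ be the number of
points of $S$ with $y=c$. Thus $\mu_0=\mu_\infty=0$.

After moving $c\in\Omega$ to $0$, the least exponent in $\psi_0$ is
$w=k_c+\nu_c$, which is prime to $p$. If $\mu_c>0$ and $(x_i,c)$ are the
points counted by $\mu_c$, then by (\ref{level})
\begin{equation}\label{divides}
\prod_{i=1}^{\mu_c}(z-x_it)\quad\mbox{divides the new $\Psi$ in $K[[t]][z]$.}
\end{equation}
Putting $t=0$ we see that $\mu_c\le\nu_c+1$.

The function $\phi$ is $2$-flat. We claim that if it is $j$-flat, where
$j\ge2$, then
\begin{align}
ja_c+\mu_c&\le2\nu_c &&\mbox{for all }c\in\Omega,\label{all}\\
ja_c+\mu_c+j-3&\le2\nu_c &&\mbox{for some }c\in\Omega.\label{some}
\end{align}
Assume this for the moment. By (\ref{some}) there is a largest such $j$, and
for it $\tau(y)=T_j(\phi(y),y)$ is nonzero. By (\ref{degrees}) the function
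$\tau$ has at most $\kappa+j+j\sum a_c$ poles, counted with multiplicity,
and hence at most that many zeros. A point $(x,y)\in S$ with $y\notin\Omega$
satisfies $x=\phi(y)$ and $\tau(y)=0$. So
$$|S|\le\kappa+j+\sum_{c\in\Omega}(ja_c+\mu_c)
\le\kappa+3+2\sum_{c\in\Omega}\nu_c=3\kappa+3,$$
contrary to assumption.

It remains to prove the claim. When $a_c=0$, inequality (\ref{all}) follows
from $\mu_c\le\nu_c+1$.

\smallskip
{\bf Case 1: some $a_c$ is positive.}
We show that each $c$ with $a_c\ge1$ satisfies both (\ref{all}) and
(\ref{some}). Write $a,\nu,\mu$ for $a_c,\nu_c,\mu_c$, and apply
Proposition~\ref{pole}. By (\ref{edge}), $Q$ is the beginning of the
expansion of $q_0(1+u)^{-w}$ in powers of $\omega$. Lagrange inversion for
$u=\omega(1+u)^{a+1}$ gives
\begin{equation}\label{lagrange}
q_l\lambda^l=-\frac{q_0w}{l!}\prod_{i=1}^{l-1}(al+i-w)
\qquad\mbox{for }1\le l<\min(j,p).
\end{equation}
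Take $l=\lfloor\nu/a\rfloor+1$, so that $l\le\kappa+1<p$. For $1\le i<l$ we
have $\nu+2\le al+i\le\nu+a+\nu/a\le2\nu+1$, and so $w-al-i$ lies in
$[k_c-\kappa-1,\,k_c-2]$. For each of the three values of $k_c$ this
interval contains no multiple of $p$. Thus the right hand side of
(\ref{lagrange}) is nonzero. But $q_l=0$, since $al>\nu=w-k_c$. We conclude
that $l\ge j$, that is,
$$(j-1)a\le\nu .$$
If $\mu=0$ we are done, because $ja+j-2\le2(j-1)a\le2\nu$.

Let $\mu>0$, so that $w=\nu+1$. Modulo $t^j$, the part of $\Psi$ of least
weight is $\sum_{l<j}q_lz^{w-(a+1)l}t^l$. By (\ref{divides}) it is divisible
by $z^\mu$, since $t$ has larger weight than $z$. Now take
$l=\min(j-1,\lfloor w/(a+1)\rfloor)\ge1$. For $1\le i<l$ we have
$0<w-al-i<p$, so $q_l\ne0$ by (\ref{lagrange}), and
$$\mu\le\nu+1-(a+1)l .$$
If $l=j-1$, this gives $ja+\mu+j-2\le\nu+a\le2\nu$. Otherwise $j\ge3$ and
$\mu\le a$, so that $ja+\mu+j-3\le2(j-1)a\le2\nu$. Either way (\ref{all})
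and (\ref{some}) hold.

\smallskip
{\bf Case 2: all $a_c$ are zero.}
Now $\phi=\alpha y+\beta$. By Proposition~\ref{line} there is a point
$(x,c)\in S$ with $x\ne\phi(c)$, and $c\in\Omega$ since $T_1(x,c)=0$. In the
definition of flatness substitute
$$y=\frac{c+(x-\beta)t}{1+\alpha t}=c+(x-\phi(c))t+\cdots .$$
The left hand side becomes $\Psi(c+xt,t)=\psi_0(c)$, while
$\psi_0(y)-\psi_0(c)$ has order exactly $\nu_c+1$ in $t$. So $j\le\nu_c+1$,
and together with $\mu_c\le\nu_c+1$ this gives (\ref{some}). \qed

For prime order the result can be stated without reference to nets.

\begin{Corollary}
Let $U\subseteq AG(2,p)$ determine $m\le p$ directions, and let $L$ be a
line in one of these directions. If $|U|+2|U\cap L|>3m$, then $U\setminus L$
is collinear.
\end{Corollary}
\Proof
Extend $U$ to a maximal clique $C$ of the net formed by these directions. We
may assume $C\ne L$. The inequality persists for $C$, and says that
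$|S|>3\kappa+3$. So $C$ is standard, with $k<p$. If $k=0$, then $C$ is a
line. If $k>0$, then $C\setminus L$ is collinear by
\cite[Theorem~2.1]{BGSY}. \qed

\section{Examples}\label{examples}
\subsection{Cliques with $m-1$ points}
In every net with $2\le m\le r$, the clique $v^\perp\cap L$ of size $m-1$
lies in two distinct maximal cliques, $L$ and $C_{v,L}$. So there is no such
net for which the number $m$ in Theorem~\ref{main} can be lowered.

\subsection{Non-Desarguesian nets}
Any two of the six words
$$0000,\quad 1111,\quad 0122,\quad 0213,\quad 1023,\quad 2012$$
agree in exactly one position, except for the first two, which agree
nowhere. The words describe two orthogonal partial Latin squares, and by
Lindner \cite{Lindner76} any such pair embeds in a pair of finite orthogonal
Latin squares. This gives a net of degree $4$ in which a clique of size $4$
has two nonadjacent common neighbors. So Theorem~\ref{main} fails for
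general nets.

\subsection{Cliques that are not standard}
If $C$ is standard, then $s^{-1}(B)=\{\alpha\mid s(\alpha)\in B\}$ is the
same set for all $s\in S$, namely the set $A$ of the subnet. This fails in
the two examples below.

Let $r=q^2$, and let $C$ be the subplane $AG(2,q)$. Form a net from its
$q+1$ directions and one more, and take $L$ in the extra direction. Then $C$
is maximal since it has $r$ points, and $k=1$, $\kappa=q$,
$|S|=\kappa^2-1$. One can make $k$ as large as desired, without changing
$\kappa$ or $S$, by passing to an extension field $\Ff$ of $\Ff_r$ and adding
$\Ff\setminus\Ff_r$ to both $A$ and $B$. So the bound in
Theorem~\ref{structure}(a) has to be quadratic.

Let $\beta$ be primitive in $\Ff_p$, let $n\ge1$, and let $H$ be a subgroup
of $\Ff_p^*$ of index at least $n+2$. Put
$B=\{0\}\cup H\cup\beta H\cup\dots\cup\beta^{n-1}H$ and $A=B\cup\beta^nH$.
The points $yY$ with $y\in H\cup\beta^{-1}H$ are pairwise adjacent, and $B$
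is the set of their common neighbors on $L$. A maximal clique containing
these points and $B$ has $\kappa=|H|$ and $|S|\ge2\kappa$. So
Proposition~\ref{line} is sharp, and the bound in
Theorem~\ref{structure}(b) has to be linear.

\medskip
The best leading coefficients in Theorem~\ref{structure} therefore lie
between $1$ and $8$ in part (a), and between $2$ and $3$ in part (b). We
have not determined them.

\end{document}
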